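\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bn}{{\bar n}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bA}{\boldsymbol{\cal A}}
\newcommand{\nslash}{n\!\!\!\slash}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\nn}{\nonumber}

\title{Factorization for $B\to D^{(*)}M$ Decays at First Order in
$\Lambda_{\rm QCD}/Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I extend the factorization theorem for color-allowed $B\to D^{(*)}M$ decays to
include every term of order $\Lambda_{\rm QCD}/Q$. To all orders in $\alpha_s$
the light meson enters only through its twist-two distribution amplitude. With
tree level matching the whole correction is fixed by three complex numbers.
They contain a two-gluon operator which multiplies the large color-singlet
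Wilson coefficient and is missing from existing estimates. The result
reproduces the known leading renormalon, and implies that in the small velocity
limit the correction to $\bar B_s\to D_s^{(*)}\pi$ is a pure phase.
\end{abstract}

\section{Introduction}

An effective field theory turns the corrections to a limit of QCD into a finite
list of operators. For semileptonic $B\to D^{(*)}$ decays the list at first
order in $\Lambda_{\rm QCD}/m_{b,c}$ was found by Luke~\cite{Luke}. In this
paper I use the soft-collinear effective theory (SCET)~\cite{scet} to derive the
corresponding list for $B\to D^{(*)}M$, where $M$ is a charged light meson with
energy $E$. The expansion is in $\Lambda/Q$, with $\Lambda=\Lambda_{\rm QCD}$
and $Q=\{m_b,m_c,E\}$.

At leading power these amplitudes are a form factor times a convolution with the
distribution amplitude $\phi_M$~\cite{PW,bbns,bps}. This theorem is the main
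result reviewed in Ref.~\cite{review}, where its first order corrections were
left open. Since then the leading kernel has been computed to two
loops~\cite{HKL}, and the color-suppressed and $W$-exchange amplitudes have been
factorized~\cite{MPS}. The corrections to the color-allowed amplitude itself are
known only in part. The exchange of one soft gluon was studied in
Ref.~\cite{BS} and written as a non-local operator in Ref.~\cite{bbns}.
Renormalon calculations find a first order term only if $\phi_M$ is
asymmetric~\cite{BW,BNP}. The question matters because the measured amplitudes
for $\bar B_s\to D_s^{(*)+}\pi^-$ and $\bar B^0\to D^{(*)+}K^-$ lie $15$--$20\%$
below the leading power prediction, while the one-gluon term was estimated to be
under a percent~\cite{BGHJD}. A different sum rule gives a larger value with
large errors~\cite{PR}, and recent work treats the correction as a free
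parameter~\cite{AEKT}.

I obtain three results. The first is a factorization formula containing all
$\Lambda/Q$ terms, to any order in $\alpha_s$. The second is the complete tree
level matching for this formula, which shows that the one-gluon operator is only
part of the correction. The third is an analog of Luke's theorem for
non-leptonic rates. To prepare for them I discuss fields, rescattering, and
power counting in SCET.

The derivation rests on two assumptions of the kind usual for SCET factorization
theorems. One is that the hard, hard-collinear, collinear, soft and Glauber
regions account for the amplitude. The other is that the convolution integrals
converge. I check convergence only in the cases stated below; should it fail,
the formulae apply to regulated integrals. I do not compute the hadronic matrix
elements for physical mesons, so I do not claim to resolve the discrepancy with
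the data.

\section{Soft-Collinear Effective Theory}

\begin{table}[t]
\caption{Building blocks for SCET operators. Helicity means angular momentum
about the direction of $M$.}
\label{table_tw}
\begin{center}
\begin{tabular}{l|l|c|c}
\hline
Type & Building block & Twist & Helicity \\ \hline
(hard-)collinear & $\chi$ & 1 & $\pm1/2$ \\
 & ${\cal B}_\perp$, ${\cal P}_\perp$ & 1 & $\pm1$ \\ \hline
soft & $\psi$ & 1 & $\pm1/2$ \\
 & $\cA_\perp$, $\partial_\perp$ & 1 & $\pm1$ \\
 & $\psi'$ & 2 & $\pm1/2$ \\
 & $\bn\cdot\cA$, $\bn\cdot\partial$ & 2 & $0$ \\ \hline
\end{tabular}
\end{center}
\end{table}

I work in the $B$ rest frame, with $n=(1,0,0,1)$, $\bn=(1,0,0,-1)$, and $M$
moving along $n$. The heavy quark velocities obey $n\cdot v=1$ and
$n\cdot v'=1/r$, where $r=m_c/m_b$, and $E=m_b(1-r^2)/2$. Boldface denotes
transverse two-vectors, and $a_\pm=a^1\pm ia^2$. Light quark masses are
neglected in the matching.

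\medskip
$\bullet$ Fields and Gauge Symmetry: The matching has two
steps~\cite{twostep}. At the scale $Q$, QCD is matched onto heavy quark fields
$h_v,h_{v'}$, soft fields, and energetic fields with $p^2\lesssim Q\Lambda$.
The second step removes the hard-collinear modes, $p^2\sim Q\Lambda$, and leaves
collinear modes with $p^2\sim\Lambda^2$. Every energetic operator can be built
from the gauge invariant quark and gluon fields $\chi$ and ${\cal B}_\perp$, the
transverse momentum ${\cal P}_\perp$, and functions of the large momenta
$\bn\cdot p$~\cite{MS}.

Soft fields are dressed with a Wilson line $S(x)$ joining $x$ to $x+\infty n$.
With $iD=i\partial+gA$, let $\cA^\mu=S^\dagger(iD^\mu S)$ and
$F^{\mu\nu}=S^\dagger gG^{\mu\nu}S$. Then
\begin{equation}\label{Adef}
 n\cdot\cA=0\,,\qquad
 \cA^\nu(x)=-\int_0^\infty\!ds\: n_\mu F^{\mu\nu}(x+sn)\,.
\end{equation}
Heavy and light soft quark fields include a factor of $S^\dagger$. The
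component of a light soft quark which survives multiplication by $\nslash$ is
called $\psi$, and the other $\psi'$. These objects are collected in
Table~\ref{table_tw}.

\medskip
$\bullet$ Rescattering: Soft and collinear fields can meet away from the weak
vertex, through Glauber exchange~\cite{RS} or through subleading
Lagrangians~\cite{MPS,SCETII}. In Ref.~\cite{MPS} this gave a ``long distance''
amplitude, with a new function of $x_\perp$ for the light meson. A standard
property of the light-front vacuum reduces all such terms to contact terms.

Treat the soft fields as a background. No restriction is placed on their
momenta $n\cdot k$, so Glauber exchange is included. Quantize the energetic
fields in light-cone gauge on planes of constant $s=\bn\cdot x/2$. Their
Hamiltonian is $H_0+V$, where $V$ contains the background. Each energetic parton
has a positive large momentum $\bn\cdot p$, and the background cannot change the
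total, so $V$ annihilates the vacuum. If the weak vertex contains the energetic
operator $O$, the evolution before $s=0$ is therefore trivial. The Dyson series
for the later evolution is
\begin{equation}\label{dyson}
 \sum_m(-i)^m\!\!\int\limits_{s_1>\cdots>s_m>0}\!\! d^ms\:
 \langle M|\,[V(s_1),[\ldots,[V(s_m),O]\ldots]]\,|0\rangle\,,
\end{equation}
with $V(s)$ in the interaction picture of $H_0$.

Now expand at fixed $s_i\sim1/\Lambda$. For collinear modes
$H_0s\sim\Lambda/Q$, so the factors $e^{\pm iH_0s}$ are Taylor expanded and only
equal time commutators occur. Since $H_0$ and $V$ are local in $x_\perp$, each
commutator gives $\delta^2(x_\perp)$ or its derivatives. Hard-collinear modes
have $H_0s\sim1$, but they reach only $x_\perp^2\sim s/Q\ll1/\Lambda^2$, so
their loops are expanded in the external transverse momenta. Every term in
Eq.~(\ref{dyson}) is thus a product of three factors: a collinear operator at
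$x_\perp=s=0$, soft fields on the ray $x=sn$ with $s\ge0$, and a calculable jet
function.

\medskip
$\bullet$ Power Counting: Heavy quarks do not couple to energetic fields, so the
second matching step does not involve $v$, $v'$ or $m_{b,c}$. It respects
rotations about $n$, boosts along $n$, and scale invariance up to logarithms.
Following Beneke and Feldmann~\cite{BF}, I use the last two to fix the size of
the jet function.

Multiply each operator by the power of $\bn\cdot p$ (if energetic) or $n\cdot k$
(if soft) which makes it boost invariant. Its mass dimension is then the sum of
the twists in Table~\ref{table_tw}. Let $O$ have twist $t_h$, and let it match
onto a collinear operator of twist $t_c$ times a soft operator of twist $t_s$.
Let $d$ be the dimension of any soft fields and derivatives which accompany
$\bar h_{v'}h_v$ at the hard vertex, counting a $1/m_{b,c}$ Lagrangian insertion
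as $d=1$. The leading term has $t_h=t_c=2$ and $t_s=d=0$.

Relative to the leading term, the hard coefficient scales as $Q^{2-t_h-d}$ and
the matrix elements as $\Lambda^{t_c+t_s+d-2}$. The jet function is a boost
invariant function of the $\bn\cdot p_i$ and $n\cdot k_j$ with dimension
$t_h-t_c-t_s$, so it scales as $(Q\Lambda)^{(t_h-t_c-t_s)/2}$. The product is
$(\Lambda/Q)^\delta$ with
\begin{equation}\label{delta}
 \delta=d+\tfrac12\,(t_h+t_c+t_s)-2\,.
\end{equation}

\section{$B\to D^{(*)}M$ factorization at order $\Lambda_{\rm QCD}/Q$}

Up to an overall constant the weak Hamiltonian is $H_W=C_1O_1+C_8O_8$, with
$O_1=\bar d_L\gamma^\mu u_L\,\bar c_L\gamma_\mu b_L$ and
$O_8=\bar d_L\gamma^\mu T^Au_L\,\bar c_L\gamma_\mu T^Ab_L$. Take $M$ to have
flavor $d\bar u$ and helicity zero, so that $M=\pi^-$ or $\rho^-_\parallel$. For
$K^-$ and $K^{*-}_\parallel$ replace $d$ by $s$. Define $a_1$, using the full
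QCD form factor, by
\begin{equation}
 \langle D^{(*)}M|H_W|\bar B\rangle=a_1\,
 \langle M|\bar d_L\gamma^\mu u_L|0\rangle\,
 \langle D^{(*)}|\bar c_L\gamma_\mu b_L|\bar B\rangle\,.
\end{equation}
To all orders in $\alpha_s$ the factorization theorem is
\begin{equation}\label{fact}
 a_1=\int_0^1\!dy\,\phi_M(y)\Big[T(y)+T_{\rm loc}(y)
 +\frac1E\sum_j\int_0^\infty\!\!ds\,ds'\,K_j(y,s,s')\,S_j(s,s')\Big]+\ldots\,,
\end{equation}
where the omitted terms vanish faster than $\Lambda/Q$. Here $y=1-\bar y$ is the
momentum fraction of the quark and $T$ is the leading power kernel. The term
$T_{\rm loc}$ is of order $\alpha_s\Lambda/Q$ and contains only the semileptonic
quantities of Ref.~\cite{Luke}. The $K_j$ are convolutions of hard and jet
functions. The $S_j$ are time-ordered $B\to D^{(*)}$ matrix elements, divided by
the form factor, of $\bar h_{v'}\Gamma h_v$ times one of
\begin{equation}\label{list}
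 \cA_\pm(sn)\,,\quad \cA_\pm(sn)\cA_\mp(s'n)\,,\quad
 \partial_\pm\cA_\mp(sn)\,,\quad \bn\cdot\cA(sn)\,,\quad
 \psi(sn)\psi^\dagger(s'n)\,,
\end{equation}
in all color contractions. The bracket in Eq.~(\ref{fact}) depends on $M$ only
through its flavor and energy.

With tree level matching, and exactly in the soft fields, the first order term is
\begin{equation}\label{tree}
 \delta a_1=\frac1E\Big[\,I\,\kappa+\bar I\,\bar\kappa
 +i\,(\bar I\pm rI)\,\kappa_\perp\Big]\,,\qquad
 I=\int_0^1\!dy\,\frac{\phi_M}{y}\,,\quad
 \bar I=\int_0^1\!dy\,\frac{\phi_M}{\bar y}\,.
\end{equation}
The upper sign is for $D$ and the lower for $D^*$. The integrals converge
because $\phi_M$ vanishes linearly at the endpoints. The three complex numbers
$\kappa,\bar\kappa,\kappa_\perp\sim\Lambda$ are defined in Eq.~(\ref{kappa}).
They are common to $D$ and $D^*$, and to all $M$ of a given flavor.

\medskip
$\bullet$ Proof of Eq.~(\ref{fact}): By Eq.~(\ref{dyson}) it is enough to list
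the products of operators with $\delta\le1$. Three facts restrict them.
\begin{enumerate}
\item[i)] If $t_s=0$ no soft momentum enters the energetic lines. The matching
loops are then scaleless, the collinear operator is $O$ itself, and $t_c=t_h$.
\item[ii)] A charged meson needs a collinear quark and antiquark, so $t_c\ge2$.
With i) and $t_h\ge1$ this gives $t_h+t_c+t_s\ge4$, and hence $\delta\ge d$. A
soft light quark at the hard vertex has $d\ge3/2$ and can be dropped. By chiral
symmetry $O$ must then contain $\bar\chi_L^{(d)}\chi_L^{(u)}$. It has helicity
$0$ if $t_h=2$, and $\pm1$ if $t_h=3$.
\item[iii)] The collinear operator must have helicity zero to produce $M$. The
soft operator therefore has the helicity of $O$.
\end{enumerate}

For $t_s=0$, the choice $t_h=t_c=3$ is excluded by helicity and $t_h=t_c\ge4$
has $\delta\ge2$. This leaves $t_h=t_c=2$ with $d=0$, which gives $T$, or with
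$d=1$. The Lagrangian insertions at $d=1$ are contained in the QCD form factor.
Operators with a covariant derivative on a heavy quark are those of
Ref.~\cite{Luke} and give $T_{\rm loc}$. At tree level they too are contained in
the form factor. The remaining $d=1$ operators contain $\cA^\mu(0)$ and are the
$s=0$ case of Eq.~(\ref{list}).

For $t_s=1$ the soft operator is bosonic, so it is $\cA_\pm$. Then iii) requires
$t_h\ge3$, and $\delta\le1$ forces $t_h=3$, $t_c=2$, $d=0$.

For $t_s=2$, $\delta\le1$ forces $t_h=t_c=2$ and $d=0$. The soft operator has
twist two and helicity zero, which gives the last four entries of
Eq.~(\ref{list}). Finally, $t_s\ge3$ has $\delta\ge3/2$.

In every surviving case $t_c=2$, so the collinear operator is a color-singlet
quark bilinear of helicity zero. It is left-handed, since turning
$\bar d_Lu_L$ into $\bar d_Ru_R$ would take four soft quarks. Its matrix element
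defines $\phi_M$, and this proves Eq.~(\ref{fact}). In particular there are no
twist-three, chirally enhanced, or three-particle terms at this power for any
number of loops. At lowest order their absence was noted in
Refs.~\cite{bbns,BGHJD}.

\medskip
$\bullet$ Tree Level Matching: We need the wave functions at $x=0$ of an
outgoing quark and antiquark in the soft background. Write a left-handed Weyl
spinor as $e^{-i\omega n\cdot x}(\alpha,\beta)^T$, with $\omega=yE$ for the
quark and $\omega=-\bar yE$ for the antiquark. The entries are color matrices
which tend to $(0,1)$ as $s\to\infty$. Parton transverse momenta can be set to
zero, since they give $t_c\ge3$. A background quark of the same flavor can
convert this field into an energetic gluon $e^{-i\omega n\cdot x}a^{A\mu}$.

Let $\Pi^\mu=i\partial^\mu+\cA^\mu$, and let $\psi$ now be the upper component
of the left-handed soft spinor. The Weyl operator is
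$\Pi^0+\vec\sigma\cdot\vec\Pi$, and to first order in $1/\omega$ the quark and
gluon equations of motion are
\begin{equation}\label{eom}
 2\omega\,\alpha=-\Pi_-\beta\,,\quad
 i\partial_s\beta=-\Pi_+\alpha-gT^A\psi\,a^A_+\,,\quad
 i\omega\,\partial_sa^A_+=-g\,\psi^\dagger T^A\beta\,,
\end{equation}
where $\partial_s=n\cdot\partial$. From $[\Pi^1,\Pi^2]=iF^{12}$ we have
$\Pi_+\Pi_-\,1=\bA^2+F^{12}-i\boldsymbol\nabla\cdot\bA$. Integrating back from
$s=\infty$, where $a_+=0$, gives
\begin{equation}\label{sol}
 \alpha(0)=-\frac{\cA_-(0)}{2\omega}\,,\qquad
 \beta(0)=1+\frac{iX+Y-Z_f}{2\omega}\,,
\end{equation}
for flavor $f$, with
\begin{align}\label{XYZ}
 X&=\int_0^\infty\!ds\,\big(\bA^2+F^{12}\big)(sn)\,,\qquad
 Y=\int_0^\infty\!ds\,\boldsymbol\nabla\cdot\bA(sn)\,,\nn\\
 Z_f&=2g^2\int_0^\infty\!ds\int_s^\infty\!ds'\:
 T^A\psi_f(sn)\,\psi_f^\dagger(s'n)\,T^A\,.
\end{align}
The matrices $X$ and $Y$ are hermitian. These are half-line versions of the
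sub-eikonal corrections to a Wilson line which are known from high energy
scattering~\cite{subeik}.

The light current $j^\mu=d_L^\dagger\bar\sigma^\mu u_L$, with
$\bar\sigma^\mu=(1,-\vec\sigma)$, enters the heavy current as
\begin{equation}
 \bar\sigma\cdot j=2\begin{pmatrix}
 \beta_u\beta_d^\dagger&-\alpha_u\beta_d^\dagger\\
 -\beta_u\alpha_d^\dagger&\alpha_u\alpha_d^\dagger\end{pmatrix}.
\end{equation}
Projecting the pair onto a color singlet replaces each color matrix $\cO$ in
this expression by
\begin{equation}\label{hat}
 \hat\cO=\frac{C_1}{N_c}\,\tr\cO
 +\frac{C_8}{2N_c}\Big(\cO-\frac1{N_c}\,\tr\cO\Big)\,,
\end{equation}
which acts between the heavy quarks. The left-handed part of the $b$ spinor is
proportional to its rest frame spinor, and that of the $c$ to
${\rm diag}(1,r)$ times its rest frame spinor. After integrating with $\phi_M$,
the vertex acting on the heavy quark spin $(\up,\dn)$ is
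\begin{equation}\label{vertex}
 {\cal M}=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac1{2E}\begin{pmatrix}
 I\,(-iX+Y-Z_d^\dagger)+\bar I\,(-iX-Y+Z_u)&\;-\bar I\,\cA_-(0)\\
 r\,I\,\cA_+(0)&0\end{pmatrix}.
\end{equation}

The heavy quark spin decouples from the soft fields. The connected matrix
element of $\bar h_{v'}\hat\cO h_v$ is therefore a $2\times2$ matrix in the spin
of the light degrees of freedom. Divide it by the Isgur-Wise function and call
the result $\langle\cO\rangle$, so that $\langle1\rangle=C_1$. Define
\begin{align}\label{kappa}
 \kappa&=\tfrac12\langle-iX+Y-Z_d^\dagger\rangle_{\dn\dn}\,,\qquad
 \bar\kappa=\tfrac12\langle-iX-Y+Z_u\rangle_{\dn\dn}\,,\nn\\
 \langle\cA^i(0)\rangle&=\kappa_\perp\,\epsilon^{ij}\sigma^j\,.
\end{align}
The last form is the only one allowed by rotations about $n$ and reflections in
planes containing $n$. It gives
$\langle\cA_-\rangle_{\dn\up}=2i\kappa_\perp$ and
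$\langle\cA_+\rangle_{\up\dn}=-2i\kappa_\perp$. Listing the heavy quark first,
the $B$ has spin state $\up\dn-\dn\up$, while the $D$ and longitudinal $D^*$
have $\up\dn\mp\dn\up$. Hence
\begin{equation}
 a_1=\langle{\cal M}_{11}\rangle_{\dn\dn}-\langle{\cal M}_{12}\rangle_{\dn\up}
 \mp\langle{\cal M}_{21}\rangle_{\up\dn}\,,
\end{equation}
which is $C_1$ plus Eq.~(\ref{tree}).

\medskip
$\bullet$ Known and New Terms: Isospin gives $I=\bar I$ for $\pi$ and $\rho$. In
that case $F^{12}$ and the off-diagonal entries of Eq.~(\ref{vertex}) combine
into $\int ds\,\bar h_{v'}\gamma_\mu P_L\,n_\nu\tilde F^{\nu\mu}h_v$. This is
the one-gluon operator of Ref.~\cite{bbns}. The difference between
$B^-\to D^{(*)0}M^-$ and $\bar B^0\to D^{(*)+}M^-$ comes only from the isovector
part of $Z+Z^\dagger$. It is the same for $D$ and $D^*$, as found in
Ref.~\cite{MPS}.

The operator $\bA^2$ has, to my knowledge, not been included before. It has a
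color-singlet part, which contributes
\begin{equation}\label{Omega}
 \delta a_1\Big|_{\rm singlet}=-i\,C_1\,\frac{I+\bar I}{2N_cE}\;\Omega\,,\qquad
 \Omega=\int_0^\infty\!ds\,
 \frac{\langle D|T\,\tr\bA^2(sn)\;\bar h_{v'}\Gamma h_v|\bar B\rangle}
 {\langle D|\bar h_{v'}\Gamma h_v|\bar B\rangle}\,.
\end{equation}
Its origin is simple. The pair has grown to a size $x_\perp^2\sim s/E$ when it
leaves the $D$. Two gluons couple to this dipole with strength $x_\perp^2$, so
they cost only one power of $1/E$.

That $\Omega\ne0$ can be seen at weak coupling. Take $v'=v$ and give the
spectator a mass $m$ with $m\alpha_s^2\gg\Lambda$. The mesons are then Coulomb
bound states with wave function $\Phi$ and radius $a=1/(C_F\alpha_sm)$. The
heavy quark has no transverse field on the ray. By Eq.~(\ref{Adef}), a spectator
at transverse distance $b$ and longitudinal position $z$ gives
\begin{equation}
 \tr\bA^2(sn)=\frac{C_F\alpha_s^2}{2b^2}
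 \bigg[1-\frac{s-z}{\sqrt{b^2+(s-z)^2}}\bigg]^2 .
\end{equation}
The $s$ integral converges. As $b\to0$ the bracket tends to $2\theta(z-s)$, so
the average over $b$ has a logarithm, which is cut off by the factorization
scale $\mu$, with $1/a\ll\mu\ll m$. Using
$\int_0^\infty dz\,z\,|\Phi(z)|^2=1/(4\pi a)$,
\begin{equation}
 \Omega=\frac{C_F\alpha_s^2}{a}\,\big[\ln(\mu a)+O(1)\big]\,.
\end{equation}
The one-gluon operator needs the magnetic moment of the spectator and is of
order $\alpha_s/(ma^2)\sim\alpha_s^2/a$. The two-gluon term is thus not
suppressed relative to it even at weak coupling.

\medskip
$\bullet$ Renormalons: An independent check is that Eq.~(\ref{vertex}) must
reproduce the first infrared renormalon of $T$. Take its one-loop matrix element
between heavy quarks, with the gluon propagator multiplied by
$(-\mu^2/k^2)^\eta$. The sources have no transverse direction, so in the octet
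term only $Y$ contributes. In Feynman gauge
$Y=-\int_0^\infty ds\,s\,\boldsymbol\nabla^2\,gn\cdot A(sn)$, whose matrix
element is
\begin{equation}
 Y_1=g^2C_F\!\int\!\frac{d^4k}{(2\pi)^4}\,
 \frac{\mu^{2\eta}\,k_T^2}{(n\cdot k-i0)^2(-k^2-i0)^{1+\eta}}
 \bigg[\frac{i\,n\cdot v'}{v'\cdot k+i0}-\frac{i\,n\cdot v}{v\cdot k-i0}\bigg],
\end{equation}
with $k_T=|{\bf k}|$. Do the $\bn\cdot k$ integral by residues. For
$l=n\cdot k>0$ this picks the $v$ pole and for $l<0$ the $v'$ pole. Writing
$\nu=n\cdot v$ and $\nu=n\cdot v'$ in the two cases,
\begin{equation}
 Y_1=g^2C_F\!\int\!\frac{d^2k_T\,dl}{(2\pi)^3}\,
 \frac{\mu^{2\eta}\,k_T^2}{(l-i0)^2\,(k_T^2+l^2/\nu^2)^{1+\eta}}\,.
\end{equation}
The $l$ integral converges. Integrate it by parts and use
$\int_0^\infty dx\,(1+x^2)^{-5/2}=2/3$. Near $\eta=1/2$ the region $k_T<\mu$
gives
\begin{equation}
 Y_1\to-\frac{2C_F\alpha_s}{\pi}\,(1+r)\int_0^\mu\!dk_T
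 \Big(\frac{\mu}{k_T}\Big)^{2\eta}
 =-\frac{2C_F\alpha_s}{\pi}\,\frac{(1+r)\,\mu}{1-2\eta}\,.
\end{equation}
By Eqs.~(\ref{hat}) and (\ref{vertex}) the kernel of $O_8$ contains
$(1/y-1/\bar y)\,Y_1/(4N_cE)$. Since $(1+r)/E=2/(m_b-m_c)$, its pole is
\begin{equation}\label{ren}
 T_8\to\frac{C_F\alpha_s}{4\pi N_c}\,\frac{\mu}{m_b}
 \bigg[-\frac{4}{1-r}\Big(\frac1y-\frac1{\bar y}\Big)\frac1{1-2\eta}\bigg]\,.
\end{equation}
The bracket is exactly the residue found from the full QCD vertex graphs in
Eq.~(26) of Ref.~\cite{BNP}, including its sign and mass dependence. The
prefactor agrees with their normalization once $O_2=O_1/N_c+2O_8$ is used. We
also see why these graphs show no first order term for symmetric $\phi_M$: they
probe $Y$, but not $X$, $Z$ or $\cA_\pm$.

\section{Large $Q$, Large $N_c$, and the SV Limit}

Ref.~\cite{review} asked whether the success of naive factorization is due to
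large $Q$, to large $N_c$, or to both. Eq.~(\ref{hat}) answers this for the
first power correction. At large $N_c$ with $g^2N_c$ fixed, $C_1\sim1$ and
$C_8\sim1/N_c$. For gluonic $\cO$ the connected matrix element of $\tr\cO$ is of
order $1/N_c$, and that of the octet part is of order one. Both terms in
Eq.~(\ref{hat}) are then of order $1/N_c^2$. The same holds for $Z_f$, unless
$f$ is the flavor of the spectator, when one power of $N_c$ is gained. Thus
$\delta a_1\sim\Lambda/(N_c^2E)$ for $\bar B_s\to D_s^{(*)+}\pi^-$ and
$\bar B^0\to D^{(*)+}K^-$, and the two suppressions multiply. For
$B^-\to D^{(*)0}\pi^-$ and $\bar B^0\to D^{(*)+}\pi^-$ we have
$\delta a_1\sim\Lambda/(N_cE)$. Large $N_c$ gives no reason to keep the octet
term and drop the singlet.

A stronger statement holds in the small velocity (SV) limit~\cite{SV},
$m_b\gg m_b-m_c\gg\Lambda$, which was applied to these decays together with
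large $N_c$ in Ref.~\cite{bgps}. Here $v'=v$ and $E=m_b-m_c$, so
Eq.~(\ref{tree}) is the largest power correction. For $M=\pi$ or
$\rho_\parallel$, at any $N_c$ and with tree level matching,
\begin{align}\label{SVthm}
 &\big|a_1(\bar B_s\to D_s^{(*)+}M^-)\big|^2=C_1^2+o(\Lambda/E)\,,\nn\\
 &\tfrac12\big|a_1(\bar B^0\to D^{(*)+}M^-)\big|^2
 +\tfrac12\big|a_1(B^-\to D^{(*)0}M^-)\big|^2=C_1^2+o(\Lambda/E)\,.
\end{align}
To prove this, note that at $v'=v$ the light degrees of freedom have the same
ground state before and after the decay. All fields in $\langle\cO\rangle$ lie
on one light ray, where time ordering can be dropped~\cite{order}. Hence
$\langle\cO^\dagger\rangle=\langle\cO\rangle^\dagger$, and
$\langle X\rangle_{\dn\dn}$ and $\kappa_\perp$ are real. For $I=\bar I$ the
operator $Y$ cancels, leaving
\begin{equation}
 \delta a_1=\frac IE\Big[-i\langle X\rangle_{\dn\dn}+i(1\pm1)\,\kappa_\perp
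 +\tfrac12\langle Z_u-Z_d^\dagger\rangle_{\dn\dn}\Big]\,.
\end{equation}
Isospin gives $\langle Z_u\rangle=\langle Z_d\rangle$ for the $\bar B_s$, and
also for the average over $\bar B^0$ and $B^-$. The last term is then imaginary
like the other two. Since $C_1$ is real, Eq.~(\ref{SVthm}) follows. A first
order change in these rates requires either recoil or loop corrections to the
matching.

The physical ratio $r\simeq0.3$ is far from the SV limit, but Eq.~(\ref{tree})
can still be tested. For a given $B$ it predicts
\begin{equation}\label{tests}
 \frac{E\,\delta a_1}{I}\bigg|_{D^{(*)}\pi}
 =\frac{E\,\delta a_1}{I}\bigg|_{D^{(*)}\rho_\parallel},\qquad
 \delta a_1(DM)-\delta a_1(D^*M)=\frac{2i\,r\,I}{E}\,\kappa_\perp\,.
\end{equation}
The first relation shows that the correction has no explicit dependence on the
mass of $M$. It would be missed by a test which looks for growth with that
mass~\cite{LLW}. The second shows that the difference between $D$ and $D^*$
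isolates the one-gluon operator, and is suppressed by $r\,C_8/N_c$. The
remaining terms, including $\Omega$, shift the two amplitudes equally.

The data have a common shift. The fit in Ref.~\cite{BGHJD} gives relative
deviations of $-0.167\pm0.029$ for the $D$ modes and $-0.20^{+0.06}_{-0.05}$ for
the $D^*$ modes. With $|a_1|=1.07$, $C_1=1.01$, $E=2.3\,{\rm GeV}$ and
$I=\bar I=3$, Eq.~(\ref{Omega}) would account for this if
${\rm Im}\,\Omega\simeq-0.4\,{\rm GeV}$. This is an ordinary hadronic scale,
although by the argument above it would have to come entirely from recoil. The
estimates in Refs.~\cite{BS,BGHJD,PR} concern the octet operator and place no
bound on $\Omega$. A determination of $\Omega$ at $v\cdot v'\simeq1.6$ is needed
before first order power corrections can be excluded as the source of the
discrepancy.

\end{document}
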